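# Quantum transport with strong scattering: The invariant measure has no localized phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transport in a disordered two-band system has been reduced to a Grassmann integral over a chiral invariant measure. Approximations to this integral have predicted localization, at strong scattering on a length proportional to the inverse scattering rate. We treat the full Jacobian, with estimates that are uniform in the size of the lattice. For two-dimensional lattice Dirac fermions with any mass and chemical potential, we prove that the weight left at the starting site after a time $1/\epsilon$ is $O(1/\log(1/\epsilon))$ in measure. The constant does not grow with the scattering rate. Localization is thereby excluded for all scattering rates outside a set of Hausdorff dimension zero. We also give the first correction to the strong scattering limit as a sum over self-avoiding loops. This expansion is uniform in the volume for large $\epsilon$, but not for small $\epsilon$.

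## I. Introduction

Whether a quantum particle spreads through a random medium can be read off from a product of two Green's functions $G(z)=(H-z)^{-1}$. The disorder average

$$
\epsilon\,\langle \mathrm{tr}\,G_{rr'}(E+i\epsilon)G_{r'r}(E-i\epsilon)\rangle_d \tag{1}
$$

is the weight transferred between the sites $r$ and $r'$ in a time $1/\epsilon$. Its sum over $r'$ is fixed by the density of states. Under Anderson localization the term $r'=r$ keeps a finite share of this sum when the system is first made infinite and $\epsilon$ is then sent to zero [1,2].

For Hamiltonians with a generalized particle-hole symmetry, Ziegler proposed to replace the disorder average by an integral over the saddle points generated by a chiral symmetry [3,4]. This leads to the correlation function

$$
K_{rr'}=\frac{\int\varphi_r\varphi'_{r'}J}{\int J},\qquad
J=\det(\mathbf 1+\varphi'\varphi-\varphi'h\varphi h^\dagger)^{-1}, \tag{2}
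$$

$$
h=\mathbf 1+2i\eta(A-i\bar\eta)^{-1},\qquad A=H_0^T,\qquad \bar\eta=\eta+\epsilon . \tag{3}
$$

Here $\eta$ is the scattering rate and $H_0$ is the average Hamiltonian, including the chemical potential. It has $n$ bands, usually two, on a lattice $\Lambda$ of $N$ sites. The Grassmann fields $\varphi_r,\varphi'_r$ act as diagonal matrices, and $\int e^{-\varphi'\cdot X\varphi}=\det X$. We write $\mathrm{tr}$ for the trace over bands.

The nonlinear sigma model approximation of $J$ gives diffusion [3]. The full Jacobian was studied in Ref. [4] in order to find Anderson localization. An expansion around uniform phases gave a localization length proportional to $1/\bar\eta$, and the resulting propagator was later interpreted in terms of ray modes [5].

The work closest to ours is Ref. [6]. It expands (2) to first order in $1/\bar\eta$ on a finite lattice. It finds a strictly local $K$ at $\bar\eta=\infty$ and, for small $\epsilon$, a flat distribution produced by loops that cover the lattice. The higher orders are not controlled as $N\to\infty$, and localization is conjectured away from the particle-hole symmetric point. A truncation to short loops then gave localization for nonzero chemical potential [7]. In Ref. [8] the competition between diffusive and exponentially decaying contributions is left open.

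We decide the question of localization for the untruncated integral in the thermodynamic limit. Localization would force a finite fraction of the Lee–Yang zeros of $\int J$ onto $\epsilon=0$. The covering loops of Ref. [6] prevent this at $1/\bar\eta=0$, and analyticity carries the obstruction to finite scattering rates. The idea of limiting the number of small zeros by a lower bound on their product is familiar from the log-Hölder continuity of the density of states [9] and from Lück's approximation theorem [10]. It requires no positivity, which matters because the weights in (2) have no definite sign.

## II. Summary of the results

Let $N\ge2$ and choose the unit of energy such that $\|A\|\le1$. The independent parameters are $t=1/\bar\eta$ and $\epsilon$, and we put $\hat K=(2\eta/\bar\eta^2)K$.

The counterpart of (1) is an exactly normalized version of $2n\epsilon\hat K$ (Sect. III A),

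$$
p_{rr'}=\epsilon\langle\varphi_r\Phi'_{r'}\rangle,\qquad \sum_{r'}p_{rr'}=1 . \tag{4}
$$

The field $\Phi'$ is fixed by the conservation law and equals $2n\varphi'$ at $t=0$. Localization is measured by the return weight

$$
P=\frac1N\sum_r p_{rr}.
$$

Other matrix elements are probed by a weak source $sM$, where $M$ is any $N\times N$ matrix with $\|M\|\le1$. We write $Q$ for either $N^{-1}\epsilon\,\mathrm{Tr}(M\hat K)$ or $N^{-1}\mathrm{Tr}(Mp)$, evaluated in the presence of the conjugate source defined in Sect. III A.

A *loop* $\ell=(r_1,\dots,r_k)$ is a cyclically ordered sequence of $k=|\ell|\ge2$ distinct sites. Its weight, and the total weight of the covering loops, are

$$
w_\ell=-(-i)^k\,\mathrm{tr}(A_{r_1r_2}\cdots A_{r_kr_1}),\qquad W=\sum_{|\ell|=N}w_\ell .
$$

Our only assumption is that, for some $b\ge0$,

$$
|W|\ge e^{-bN}. \tag{5}
$$

Section IV verifies (5) for lattice Dirac fermions with arbitrary on-site terms, with $b$ independent of $N$.

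**Theorem 1.** Assume (5). Let $\eta_0\ge\eta_*>0$ and $0<\delta\le\min(1/16,\eta_0/4)$. Draw $\bar\eta\in[\eta_0,2\eta_0]$ and $\epsilon\in[\delta,2\delta]$ independently and uniformly, and put

$$
\omega=\frac1N+\frac{1+b+N^{-1}\log^+\eta_0}{\log(1/\delta)} .
$$

There is a constant $C$, depending only on $n$ and $\eta_*$, such that for all $\lambda>0$:

(a) without a source, $\ \mathrm{Prob}(|P|>\lambda)\le C\omega/\lambda$;

(b) if $s$ is drawn uniformly from $[0,\theta\delta]$ with $0<\theta\le1$, then $\ \mathrm{Prob}(|Q|>\lambda)\le C\omega/(\theta\lambda)$.

For $N\to\infty$ the bound tends to a constant times $1/\log(1/\delta)$, however large $\eta_0$ is. The next statement concerns individual scattering rates.

**Theorem 2.** Consider a sequence of systems with $N\to\infty$ that obey (5) with fixed $n$ and $b$. For every $\bar\eta>0$ outside a set of logarithmic capacity zero, and every $\lambda>0$, the set

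$$
\{\epsilon\in(0,1/8):\ \liminf_{N\to\infty}|P|>\lambda\}
$$

has finite measure with respect to $d\epsilon/\epsilon$. In particular, $\liminf_{\epsilon\to0}\liminf_{N\to\infty}|P|=0$.

A set of capacity zero has Hausdorff dimension zero. Hence no interval of scattering rates is localized.

**Theorem 3.** For any $A$, at fixed $\Lambda$ and $\epsilon>0$,

$$
K_{rr'}=\frac{\bar\eta^2}{4n\eta\epsilon}\,\delta_{rr'}
+\sum_{\ell\ni r,r'}\bigl(1-|\ell|\,\delta_{rr'}\bigr)\frac{w_\ell}{(2n\epsilon)^{|\ell|}}+O(1/\bar\eta). \tag{6}
$$

Let $a$ bound the absolute row sums of $A$. If $\epsilon\ge12a$, the Taylor series of $\hat K$ in $t$ converges for $|t|\le1/(30a)$, and the remainder in (6) is uniform in $\Lambda$, $r$ and $r'$.

The first term of (6) and the contribution of the covering loops were obtained at fixed $N$ in Ref. [6]. The main new results are Theorems 1 and 2. They exclude localization but do not establish diffusion. They concern the integral (2), rather than the microscopic random Hamiltonian.

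## III. From the fermionic integral to its zeros

### A. Rescaling and conservation law

With $R_\pm=(\mathbf 1\pm itA)^{-1}$ we have $h=\mathbf 1-2\eta tR_+$ and $h^\dagger=\mathbf 1-2\eta tR_-$. Since $1-\eta t=\epsilon t$,

$$
\varphi-h\varphi h^\dagger=2\eta t^2B,\qquad B=R_+DR_-,\qquad D=2\epsilon\varphi+i[A,\varphi].
$$

Absorbing $2\eta t^2$ into $\varphi'$ gives

$$
\hat J=\det(\mathbf 1+\varphi'B)^{-1},\qquad Z(t,\epsilon)=\int\hat J,\qquad
\hat K_{rr'}=\langle\varphi_r\varphi'_{r'}\rangle , \tag{7}
$$

where $\langle\,\cdot\,\rangle=Z^{-1}\int(\,\cdot\,)\hat J$. The function $Z$ is a polynomial in $\epsilon$. It is analytic in $t$ on the strip $|\mathrm{Im}\,t|\le1/2$, where $\|R_\pm\|\le2$.

Suppose the term $\epsilon\varphi_r$ in $D$ is varied by an odd quantity $\psi_r$. To first order, $\log\hat J$ changes by $\sum_r\psi_r\Phi'_r$ with

$$
\Phi'_r=2\,\mathrm{tr}\bigl[R_-(\mathbf 1+\varphi'B)^{-1}\varphi'R_+\bigr]_{rr}.
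$$

At $t=0$ every term except $2n\varphi'_r$ contains $\varphi'_r$ twice and vanishes.

A uniform shift $\varphi_r\to\varphi_r+\zeta$ leaves $[A,\varphi]$ unchanged, so it corresponds to $\psi_r=\epsilon\zeta$. The invariance of $\int\varphi_r\hat J$ under this change of variables gives

$$
Z=\epsilon\sum_{r'}\int\varphi_r\Phi'_{r'}\hat J .
$$

This proves (4) and shows that $Z(t,0)=0$. The choice $\psi_r=\varphi_r\,d\epsilon$ gives

$$
P=\frac{\epsilon}{N}\,\partial_\epsilon\log Z . \tag{8}
$$

The source conjugate to $\hat K$ multiplies $\hat J$ by $e^{-s\varphi'\cdot M\varphi}$. The source conjugate to $p$ replaces $\epsilon\varphi_r$ in $D$ by $\epsilon\varphi_r+s(M\varphi)_r$. In either case $Z$ is a polynomial in $(\epsilon,s)$, and

$$
Q=\frac{\epsilon}{N}\,\partial_s\log Z . \tag{9}
$$

### B. Integrating out fermions

As in Ref. [4], we write the inverse determinant as an average over a standard complex Gaussian vector $\chi\in\mathbb C^{nN}$. Let $\Gamma(v)$ be the $nN\times N$ matrix whose $r$-th column is the restriction of the vector $v$ to the site $r$. Its Hilbert–Schmidt norm is $\|v\|$. The Grassmann integral is now Gaussian and gives $Z=\mathbb E\det\mathcal C$, with

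$$
\mathcal C=\Gamma(\chi)^\dagger R_+\bigl[2\epsilon\,\Gamma(R_-\chi)+iA\,\Gamma(R_-\chi)-i\,\Gamma(AR_-\chi)\bigr].
$$

The first source adds $sM$ to $\mathcal C$. The second replaces $\epsilon\,\Gamma(R_-\chi)$ by $\Gamma(R_-\chi)(\epsilon+sM)$.

Let $|\epsilon|,|s|\le1$ and $\|R_\pm\|\le2$. The rows of $\Gamma(\chi)^\dagger$ are orthogonal and have norms $|\chi_r|$. After row $r$ of $\mathcal C$ is divided by $1+|\chi_r|$, the resulting matrix therefore has Hilbert–Schmidt norm at most $24\|\chi\|+\sqrt N$. Put $y=\|\chi\|/\sqrt N$. Hadamard's inequality and the inequality of arithmetic and geometric means give

$$
|\det\mathcal C|\le(1+y)^N(1+24y)^N\le24^N(1+y)^{2N}.
$$

The Gaussian moment is $\mathbb E\|\chi\|^{2N}=(nN+N-1)!/(nN-1)!\le[(n+1)N]^N$. By Minkowski's inequality,

$$
|Z|\le\beta^N,\qquad \beta=24\bigl(1+\sqrt{n+1}\bigr)^2 . \tag{10}
$$

This holds throughout the strip. For $|t|\le1/2$ it also holds for non-Hermitian $A$ with $\|A\|\le1$.

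### C. Loop expansion

At $t=0$ we have $\log\hat J=\sum_{j\ge1}(-1)^j\,\mathrm{Tr}(\varphi'D)^j/j$. The factors $\varphi'$ must sit on distinct sites $r_1,\dots,r_j$. For $j\ge2$, only the off-diagonal blocks

$$
D_{rr'}=iA_{rr'}(\varphi_{r'}-\varphi_r)
$$

can therefore appear. The differences around a closed loop add up to zero, so their product vanishes. The term $j=1$ remains, and

$$
\hat J|_{t=0}=e^{-m\varphi'\cdot\varphi},\qquad m=2n\epsilon .
$$

Since $\partial_tB|_{t=0}=-i[A,D]$, the next order is

$$
\partial_t\log\hat J|_{t=0}=i\sum_{j\ge1}(-1)^{j-1}\,\mathrm{Tr}\bigl[(\varphi'D)^{j-1}\varphi'[A,D]\bigr].
$$

The last factor has the blocks

$$
[A,D]_{r_jr_1}=2\epsilon A_{r_jr_1}(\varphi_{r_1}-\varphi_{r_j})
+i\sum_xA_{r_jx}A_{xr_1}(\varphi_{r_j}-2\varphi_x+\varphi_{r_1}).
$$

The preceding $j-1$ factors $D$ contain $\prod_{\nu<j}(\varphi_{r_{\nu+1}}-\varphi_{r_\nu})$, which acts as a delta function setting $\varphi_{r_1}=\dots=\varphi_{r_j}$. Thus the $\epsilon$ term drops out. The last bracket becomes $-2(\varphi_x-\varphi_{r_j})$ and contributes only if $x$ is a new site. With $k=j+1$ and $r_k=x$, the numerical factor is $-2(-i)^k$. Hence

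$$
\log\hat J=-m\,\varphi'\cdot\varphi+2t\sum_\ell w_\ell f_\ell+O(t^2),\qquad
f_\ell=\sum_{\kappa=1}^k\prod_{\nu\ne\kappa}\varphi'_{r_\nu}(\varphi_{r_{\nu+1}}-\varphi_{r_\nu}). \tag{11}
$$

The $f_\ell$ are of the kind that generate spanning hyperforests in Ref. [11].

To integrate them, let $(\Delta\varphi)_\nu=\varphi_{r_\nu}-\varphi_{r_{\nu+1}}$ on the loop. Then $f_\ell$ is the coefficient of $z^{k-1}$ in $e^{-z\varphi'\cdot\Delta\varphi}$. We have $\det(m+z\Delta)=(m+z)^k-z^k$, and all cofactors of $\Delta$ equal 1. Integration over the sites of $\ell$ gives

$$
\int f_\ell\,e^{-m\varphi'\cdot\varphi}=km,\qquad
\int\varphi_r\varphi'_{r'}f_\ell\,e^{-m\varphi'\cdot\varphi}=1\quad(r,r'\in\ell).
$$

It follows that

$$
Z=m^N+2t\sum_\ell|\ell|\,w_\ell\,m^{N-|\ell|+1}+O(t^2), \tag{12}
$$

$$
\int\varphi_r\varphi'_{r'}\hat J=m^{N-1}\delta_{rr'}
+2t\Bigl[\sum_{\ell\ni r,r'}w_\ell m^{N-|\ell|}+\delta_{rr'}\sum_{\ell\not\ni r}|\ell|\,w_\ell m^{N-|\ell|}\Bigr]+O(t^2).
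$$

Their ratio, multiplied by $\bar\eta^2/2\eta$, is (6). The uniformity claimed in Theorem 3 is proved in App. B.

For Theorems 1 and 2 we need only one Taylor coefficient of (12):

$$
c(t):=\partial_\epsilon Z(t,0)=4nNW\,t+O(t^2). \tag{13}
$$

No estimate of the remainder in (13) will be used.

### D. Continuation to finite scattering rates

The following form of the classical estimates of Cartan and Boole [12,13] is proved in App. A.

**Lemma.** Let $f$ be analytic on the unit disk with $|f|\le1$. Let $0<\rho<1$, and suppose $|f(z_0)|=e^{-\kappa}$ for some $|z_0|\le\rho$. With $C$ depending only on $\rho$:

(i) if $\sigma$ is a probability measure on $[-\rho,\rho]$ with $\int\log(2/|x-z|)\,d\sigma(x)\le U$ for all $|z|\le1$, then

$$
\int\log(1/|f|)\,d\sigma\le C(1+U)\kappa ;
$$

(ii) the set $\{x\in[-\rho,\rho]:|f'(x)/f(x)|>\lambda\}$ has length at most $C\kappa/\lambda$.

By (10) and Cauchy's estimate, $|c(t)|\le\beta^N$ on the strip. We define

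$$
u(t)=\frac1N\log\frac{\beta^N}{|c(t)|}\ge0,\qquad g(t)=\frac{c(t)}{2\beta^Nt}.
$$

The function $g$ is analytic on the strip. It obeys $|g|\le1$, directly for $|t|\ge1/2$ and by the maximum principle for $|t|\le1/2$. Equations (5) and (13) give

$$
\log(1/|g(0)|)\le(b+\log\beta)N .
$$

For $\eta_0\ge4$ we apply part (i) of the Lemma to $g$ in the variable $z=\eta_0t/2$. Then $z$ is distributed on $[1/4,1/2]$ with a density bounded independently of $\eta_0$.

For $\eta_*\le\eta_0<4$ we use $z=\tanh(\pi t/2)$, which maps the strip onto the disk. The range of $z$ and its density are then controlled by $\eta_*$.

Since $Nu=\log(1/|g|)+\log(\bar\eta/2)$, both cases give

$$
\frac1{\eta_0}\int_{\eta_0}^{2\eta_0}u(1/\bar\eta)\,d\bar\eta\le C(1+b)+\frac{\log^+\eta_0}{N}. \tag{14}
$$

### E. Absence of a localization pole

*Proof of Theorem 1.* Fix $t$ with $c(t)\ne0$, which excludes only a discrete set. Regard $Z$ as a function of $(\epsilon,s)$ and put

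$$
F(\rho)=\rho^{-1}\max_{|\epsilon|,|s|\le\rho}|Z|=\max_{|x|,|y|\le1}\ \max_{|z|=\rho}\bigl|Z(zx,zy)/z\bigr| .
$$

Because $Z(0,0)=0$, the function $Z(zx,zy)/z$ is analytic in $z$. The maximum principle and Hadamard's three-circles theorem show that $\log F$ is nondecreasing and convex in $\log\rho$. For $\rho\le1$ we have $|c(t)|\le F(\rho)\le\beta^N$, so the total increase of $\log F$ on $(0,1]$ is at most $Nu(t)$.

By convexity, the mean slope of $\log F$ between $\delta$ and $8\delta$ is at most its mean slope between $8\delta$ and $1$. As $\log(1/8\delta)\ge\frac14\log(1/\delta)$, we obtain

$$
\kappa(\delta):=\log\frac{8F(8\delta)}{F(\delta)}\le\Bigl(1+\frac{4Nu(t)}{\log(1/\delta)}\Bigr)\log8 . \tag{15}
$$

Now consider

$$
Y(x,y)=\frac{Z(8\delta x,8\delta y)}{8\delta F(8\delta)} .
$$

It is bounded by 1 for $|x|,|y|\le1$, and has modulus $e^{-\kappa(\delta)}$ at some point with $|x_0|,|y_0|\le1/8$. The interval $\epsilon\in[\delta,2\delta]$ corresponds to $x\in[1/8,1/4]$. We use the Lemma with $\rho=1/4$.

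For (a), take $M=0$, so that $Y$ depends on $x$ only. By (8), $NP=x\,\partial_xY/Y$. Part (ii) gives, at fixed $t$,

$$
\mathrm{Prob}_\epsilon(|P|>\lambda)\le\frac{C\kappa(\delta)}{N\lambda}. \tag{16}
$$

For (b), Eq. (9) gives $NQ=x\,\partial_yY/Y$, with $y$ uniform on $[0,\theta/8]$. At fixed $x$, part (ii) in the variable $y$ bounds the probability of $|Q|>\lambda$ by

$$
\frac{C}{\theta N\lambda}\log\frac1{|Y(x,y_0)|}.
$$

By part (i), applied to $Y(\,\cdot\,,y_0)$, the average of this logarithm over $x$ is at most $C\kappa(\delta)$. Thus (16) holds for $Q$ with an extra factor $1/\theta$.

Inserting (15) and averaging over $\bar\eta$ with (14) proves both statements. ∎

*Proof of Theorem 2.* Let $\mathcal E$ be the Borel set of $\bar\eta$ for which $\liminf_{N\to\infty}u(1/\bar\eta)=\infty$. Suppose $\mathcal E$ had positive capacity. By Frostman's theorem [14] it would carry a compactly supported probability measure with bounded logarithmic potential. The map $\bar\eta\mapsto\tanh(\pi/2\bar\eta)$ is bi-Lipschitz on the support, so the potential stays bounded in the variable $z$. Part (i) of the Lemma would then bound the average of $u$ uniformly in $N$, contradicting Fatou's lemma.

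For $\bar\eta\notin\mathcal E$, pass to a subsequence on which $u\le u_*<\infty$. The sum of the $\kappa(2^{-k})$ telescopes:

$$
\sum_{k=4}^{k_1}\kappa(2^{-k})\le k_1\log8+3Nu_* .
$$

By (16), the set of $\epsilon\in[2^{-k_1},1/8]$ with $|P|>\lambda$ has $d\epsilon/\epsilon$-measure at most $C(k_1/N+u_*)/\lambda$. We let $N\to\infty$, using Fatou's lemma, and then $k_1\to\infty$. This gives the finite bound $Cu_*/\lambda$. The last assertion follows because $\int_0 d\epsilon/\epsilon$ diverges. ∎

The symmetry can also be broken by a plain factor $e^{-m\varphi'\cdot\varphi}$, with $\epsilon=0$ in $D$. Equations (10) and (12) still hold, and the conserved weight is exactly $m\hat K$. In that regularization the same proofs bound $m\,\mathrm{Tr}\hat K/N$ itself, without a further source.

## IV. Strong scattering for two-dimensional Dirac fermions

Consider

$$
H_0=2\gamma(\sigma_1\sin k_1+\sigma_2\sin k_2)+V \tag{17}
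$$

on a rectangle of the square lattice with open boundaries, both sides at least 2, and $N$ even. The term $V$ is any Hermitian on-site matrix, such as a mass plus a chemical potential. We take $\gamma>0$ and $4\gamma+\|V\|\le1$. The hopping blocks are

$$
A_{r,r+e_j}=-A_{r+e_j,r}=i\gamma\sigma_j^T ,
$$

and $V$ does not enter the loop weights.

A loop of length $k$ has $k/2$ forward and $k/2$ backward steps, so the scalar factors multiply to $\gamma^k$. Commuting all factors $\sigma_2^T$ to the left produces the sign $(-1)^{\oint x\,dy}=(-1)^S$, where $S$ is the enclosed area. Each Pauli matrix occurs an even number of times. By Pick's theorem, $S=I(\ell)+k/2-1$, where $I(\ell)$ is the number of lattice points strictly inside the loop. For $k=2$ this holds with $S=I=0$. Therefore

$$
w_\ell=-2(-1)^{k/2+S}\gamma^k=2(-1)^{I(\ell)}\gamma^{|\ell|}. \tag{18}
$$

This is the sign rule familiar from Kasteleyn's dimer solution [15].

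A covering loop has no interior points, so all terms of $W$ are positive. The rectangle has at least one covering loop. Hence $W\ge\gamma^N$, and (5) holds with $b=\log(1/\gamma)$.

**Theorems 1 and 2 therefore apply to (17) for every mass and chemical potential.** They also apply to the doubled Hamiltonian $\mathrm{diag}(H_0+\mu,H_0-\mu)$ of Ref. [7], for which $W$ is twice as large. The untruncated integral thus has no localized phase, at strong scattering or away from particle-hole symmetry.

To see the spatial spreading, choose $M_{r'r}=(2\xi+1)^{-2}$ for $|r-r'|_\infty\le\xi$ and zero otherwise, with integer $\xi$. Theorem 1(b) gives

$$
\mathrm{Prob}\Bigl(\Bigl|\frac1N\sum_{|r-r'|_\infty\le\xi}p_{rr'}\Bigr|>\lambda\Bigr)\le\frac{C(2\xi+1)^2\,\omega}{\theta\lambda}.
$$

The same bound holds with $\epsilon\hat K$ in place of $p$. In the thermodynamic limit, with a source of arbitrarily small relative strength $\theta$, the weight leaves every region of size $\xi\ll\sqrt{\theta\log(1/\epsilon)}$. This scale does not shrink as $\bar\eta$ grows.

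For $r\ne r'$, Eqs. (6) and (18) give

$$
\lim_{\bar\eta\to\infty}K_{rr'}=2\sum_{\ell\ni r,r'}(-1)^{I(\ell)}\Bigl(\frac{\gamma}{4\epsilon}\Bigr)^{|\ell|}. \tag{19}
$$

This is symmetric in $r$ and $r'$, so it contains no drift term. For bulk sites at distance $L\ge2$ along an axis, its leading term at large $\epsilon$ is $8(\gamma/4\epsilon)^{2L+2}$, from the two adjacent $L\times1$ rectangles. There is no factor that decays exponentially in $\bar\eta L$.

Equation (12) gives $P\to1$ as $\bar\eta\to\infty$ at fixed $N$. For small $\delta$, however, Theorem 1 keeps $P$ small in measure for all $\eta_*\le\eta_0\le e^N$ once $N$ is large. The limits $\bar\eta\to\infty$ and $N\to\infty$ do not commute at small $\epsilon$, and the strong scattering expansion cannot be uniform in the volume there.

The conclusion is not special to the regularization (17). Let $A_0$ obey (5), let $A_1$ be any Hermitian matrix with $\|A_1\|\le1$, and put

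$$
A_v=(1-v)A_0+vA_1 .
$$

Equations (10) and (13) give $|W(A)|\le\beta^N\|A\|^N$ for every complex $A$. So the polynomial $W(A_v)$ is bounded by $(5\beta)^N$ for $|v|\le2$. By part (i) of the Lemma, the average of $N^{-1}\log^+(1/|W(A_v)|)$ over any fixed subinterval of $[0,1]$ is bounded uniformly in $N$. Since $\omega$ is linear in $b$, Theorem 1 remains true when $v$ is also drawn from that subinterval, with a constant that depends on the subinterval.

This covers generic Wilson terms and generic Hamiltonians arbitrarily close to one with a sharp momentum cut-off. It makes no claim about a prescribed value of $v$. In any dimension $d\ge2$ one can take for $A_0$ the band-independent nearest-neighbor hopping on a box with even sides, since all covering loops then have the same weight.

Microscopic lattice Hamiltonians with sufficiently strong, regularly distributed disorder do localize [16,17]. Our results show that this effect must come from degrees of freedom that are discarded in the reduction to (2).

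## Appendix A: Proof of the Lemma

Let $\rho'=(1+\rho)/2$, and let $z_1,\dots,z_\nu$ be the zeros of $f$ in $|z|\le\rho'$. Write

$$
f=f_1\prod_j\frac{z-z_j}{1-\bar z_jz},\qquad |f_1|\le1 .
$$

At $z_0$ each factor in the product has modulus at most $(\rho+\rho')/(1+\rho\rho')<1$. Hence $\nu\le C\kappa$.

The function $-\log|f_1|$ is nonnegative and harmonic on $|z|<\rho'$, and is at most $\kappa$ at $z_0$. By Harnack's inequality, this function and its gradient are bounded by $C\kappa$ on $|z|\le\rho$. For $x\in[-\rho,\rho]$ it follows that

$$
\log\frac1{|f(x)|}\le C\kappa+\sum_j\log\frac2{|x-z_j|},\qquad
\Bigl|\frac{f'(x)}{f(x)}-\sum_j\frac1{x-z_j}\Bigr|\le C\kappa .
$$

The first inequality proves (i). Statement (ii) is trivial for $\lambda\le2C\kappa$. For larger $\lambda$ it follows from

$$
\Bigl|\Bigl\{x\in\mathbb R:\Bigl|\sum_j\frac1{x-z_j}\Bigr|>\lambda\Bigr\}\Bigr|\le\frac{4\pi\nu}{\lambda}. \tag{A1}
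$$

To prove (A1), suppose first that all $\mathrm{Im}\,z_j\le0$. Then $T(z)=\sum_j(z_j-z)^{-1}$ has nonnegative imaginary part in the upper half-plane. The rational function $T/(T+i\lambda)$ has no poles in the closed upper half-plane and behaves as $i\nu/(\lambda z)$ at infinity. Closing the contour gives

$$
\int_{\mathbb R}\mathrm{Re}\,\frac{T}{T+i\lambda}\,dx=\frac{\pi\nu}{\lambda}.
$$

The integrand equals $(|T|^2+\lambda\,\mathrm{Im}\,T)/|T+i\lambda|^2$. It is nonnegative, and at least $1/2$ wherever $|T|\ge\lambda$. That set therefore has length at most $2\pi\nu/\lambda$. Zeros in the upper half-plane are treated by complex conjugation. Splitting the sum into these two groups, each with threshold $\lambda/2$, proves (A1). ∎

## Appendix B: Convergence for large $\epsilon$

For a Grassmann polynomial $X=\sum_\psi X_\psi\psi$, expanded in monomials, let $\|X\|_*=\sum_\psi|X_\psi|2^{\deg\psi}$. For a matrix, take the largest row sum of these norms. Both norms are submultiplicative.

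We rescale $\varphi'\to\varphi'/m$ and write $B/m=\varphi/n+B_1$, where

$$
B_1=\frac1n(R_+\varphi R_--\varphi)+\frac{i}{2n\epsilon}R_+[A,\varphi]R_- .
$$

Because $\varphi'^2=0$, the determinant factorizes and the integrand becomes

$$
\hat J=e^{-\varphi'\cdot\varphi+\mathcal V},\qquad \mathcal V=-\mathrm{Tr}\log(\mathbf 1+\varphi'B_1).
$$

Let $q=(1-|t|a)^{-1}$. For complex $|t|\le1/(30a)$ and $\epsilon\ge12a$,

$$
n\|B_1\|_*\le2(q^2-1)+2q^2a/\epsilon\le\tfrac13 .
$$

The derivative $\partial_r=\partial/\partial\varphi'_r$ of the interaction is $\partial_r\mathcal V=-\mathrm{tr}[B_1(\mathbf 1+\varphi'B_1)^{-1}]_{rr}$. Consequently

$$
\|\partial_r\mathcal V\|_*\le\frac{n\|B_1\|_*}{1-2\|B_1\|_*}\le1 .
$$

We now use a contraction argument of Kirkwood–Salsburg type. Put $\mathcal I(\psi)=\int\psi\hat J$, and let $\mathcal I_*$ be the maximum of $2^{-\deg\psi}|\mathcal I(\psi)|$ over all monomials. The monomial of top degree shows that $\mathcal I_*>0$.

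A monomial $\psi\ne1$ with $\mathcal I(\psi)\ne0$ contains as many factors $\varphi$ as $\varphi'$. It therefore has the form $\pm\varphi_r\psi_1$. Integration by parts gives

$$
\mathcal I(\varphi_r\psi_1)=\mathcal I(\partial_r\psi_1)+\mathcal I\bigl((\partial_r\mathcal V)\psi_1\bigr),
$$

and hence

$$
2^{-\deg\psi}|\mathcal I(\psi)|\le\bigl(\tfrac14+\tfrac12\bigr)\mathcal I_* .
$$

The maximum is thus attained at $\psi=1$. This shows that $Z\ne0$ and, after undoing the rescaling, that $|\hat K_{rr'}|\le4/m$.

So $\hat K_{rr'}$ is analytic on $|t|\le1/(30a)$, with a bound independent of $\Lambda$, $r$ and $r'$. Cauchy's estimates bound its Taylor coefficients and remainders uniformly, which completes the proof of Theorem 3. ∎

## References

[1] E. N. Economou and M. H. Cohen, Phys. Rev. B **5**, 2931 (1972).

[2] D. J. Thouless, Phys. Rep. **13**, 93 (1974).

[3] K. Ziegler, Phys. Rev. B **79**, 195424 (2009).

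[4] K. Ziegler, *Quantum transport with strong scattering: Beyond the nonlinear sigma model*, J. Phys. A **48**, 055102 (2015); arXiv:1404.2146.

[5] K. Ziegler, *Creation of ray modes by strong random scattering*, arXiv:1504.04894.

[6] K. Ziegler, *Zero mode protection at particle-hole symmetry: a geometric interpretation*, arXiv:1905.12085.

[7] K. Ziegler, *Localization by particle-hole symmetry breaking: a loop expansion*, arXiv:2206.01142.

[8] K. Ziegler, *An invariant measure of chiral quantum transport*, arXiv:2312.11266.

[9] W. Craig and B. Simon, Commun. Math. Phys. **90**, 207 (1983).

[10] W. Lück, Geom. Funct. Anal. **4**, 455 (1994).

[11] S. Caracciolo, A. D. Sokal and A. Sportiello, *Grassmann integral representation for spanning hyperforests*, arXiv:0706.1509.

[12] B. Ya. Levin, *Lectures on Entire Functions* (American Mathematical Society, 1996).

[13] L. H. Loomis, Bull. Amer. Math. Soc. **52**, 1082 (1946).

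[14] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

[15] P. W. Kasteleyn, Physica **27**, 1209 (1961).

[16] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[17] A. Elgart, M. Shamis and S. Sodin, J. Eur. Math. Soc. **16**, 909 (2014).
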